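\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\D}{{\rm D}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\rk}{rk}

\title[Non-$t$-cohyperplanar sets from curves]{Non-$t$-cohyperplanar sets from curves with many points and applications to weighted Davenport constants}
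\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear code is $t$-wise intersecting if the supports of any $t$ nonzero codewords have a common element. For $t=2$, Borello, Schmid and Scotti obtain short explicit codes of this kind from curves having four rational points per unit of genus. We show that any ratio larger than two is enough, and that it is enough for every $t$. More precisely, on a curve of genus $g$ over $\Fq$ with at least $(2+\eta)g$ rational points, and for any divisor $G$, a deterministic polynomial-time search finds a divisor $D$ such that $tD-G$ has degree $g-O_{q,t,\eta}(1)$ and no nonzero section. We deduce that $t$-wise intersecting codes of asymptotic rate $\frac1t-\frac{t-1}{tA(q)}$ exist for all $t$ and all $q$ for which this number is positive, where $A(q)$ is Ihara's constant. This proves a conjecture of Randriambololona. We also obtain shorter explicit intersecting codes over $\F_{16}$ and $\F_{27}$, and lower bounds on the $j$-wise weighted Davenport constants for every $j$.
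\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A linear code is $t$-wise intersecting when, for any $t$ nonzero codewords, there is a position at which none of them vanishes. For $t=2$ these are the classical intersecting codes (see \cite{CL,CZ}), and for general $t$ they are the linear $t$-frameproof codes (see \cite{Xing}). Borello, Schmid and Scotti \cite{BSS} observed that they correspond to the sets of points of $\PG(k-1,q)$ which cannot be covered by $t$ hyperplanes, and called such sets \emph{non-$t$-cohyperplanar}. The basic problem is to estimate the smallest size $i_t(k,q)$ of such a set.

For large $q$, the best constructions come from curves. In \cite[Theorem 4.6]{BSS}, which deals with $t=2$, explicit sets of size about
\[
\frac{2A}{A-1}\,k
\]
are obtained from towers of curves whose ratio of rational points to genus is $A\geq4$. This covers the squares $q\geq25$ and the non-prime odd powers $q\geq32$, while the other fields are reached by concatenation. The main input is a theorem of Randriambololona \cite{R}. In the final remark of that paper he raises two questions. The first is to weaken the condition on $A$, which his method only allows to bring slightly below $4$. The second is a conjecture: for every $t$, possibly under suitable conditions on $q$, the best asymptotic rate of $t$-wise intersecting codes should satisfy
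\begin{equation}\label{eq:conj}
R_q(t)\geq\frac1t-\frac{t-1}{tA(q)}.
\end{equation}

Both questions come down to finding, for a given divisor $G$ on a curve of genus $g$, a divisor $D$ such that $tD-G$ has no nonzero section and has degree close to $g$. Two approaches were known. Xing \cite{Xing} counts divisor classes. Since multiplication by $t$ need not be injective on the class group, he loses $2g\log_qt$ in the degree, and the argument is not constructive. Cascudo, Cramer and Xing \cite{CCX} reduce this loss when they can bound the $t$-torsion of the curves. Randriambololona builds $D$ point by point, using a Wronskian. As he explains, the extension to $t\geq3$ is obstructed by linear systems with a non-classical order sequence (see \cite{SV}), which exist in positive characteristic.

In this article we solve this problem, with a bounded loss in the degree, for every $t$ and every curve with at least $(2+\eta)g$ rational points (Theorem \ref{thm:divisor}). No assumption is made on the characteristic or on the torsion. The Wronskian is replaced by a sequence of vector bundles extracted from the Frobenius direct images of a line bundle. These bundles show that the number of sections decreases along a suitable random walk on divisors.

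As a consequence, \eqref{eq:conj} holds for all $t$ and all $q$, with no further condition (Theorem \ref{thm:conj}). The three general bounds of \cite[Theorem 4.6]{BSS} extend to every $t$, and the hypothesis $A\geq4$ becomes $A>2$ (Theorem \ref{thm:explicit}). For $t=2$, the length per dimension of the best explicit families drops from $3.2143$ to $3$ over $\F_{16}$, and from $3.12$ to $2.9091$ over $\F_{27}$. For $t=2$ and the fields where a tower with $A\geq4$ was already available, we recover the bounds of \cite{BSS} and do not improve them. Finally, the algebraic geometry bounds of \cite[Theorem 5.18]{BSS} on the $2$-wise weighted Davenport constant extend to all the $j$-wise constants (Theorem \ref{thm:davenport}).

\medskip

\noindent\textbf{Outline:} Section \ref{sec:coding} collects what we need on codes and curves. Section \ref{sec:geo} studies the vector bundles attached to a divisor. Section \ref{sec:divisors} contains the proof of the main theorem on divisors. It is applied to non-$t$-cohyperplanar sets in Section \ref{sec:constructions} and to Davenport constants in Section \ref{sec:additive}.

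\bigskip

\section{Intersecting codes and curves: definitions and fundamental properties}\label{sec:coding}

We fix a power $q$ of a prime $p$. The \emph{support} of $x\in\Fq^n$ is $\sigma(x)=\{i\mid x_i\neq0\}$.

\begin{definition}
Let $t\geq2$. A linear code $\mC\subseteq\Fq^n$ is \emph{$t$-wise intersecting} if $\sigma(c_1)\cap\dots\cap\sigma(c_t)\neq\emptyset$ for all nonzero $c_1,\dots,c_t\in\mC$. We write $i_t(k,q)$ for the least length of such a code of dimension $k$ (or $\infty$ if there is none), and we set
\[
R_q(t)=\limsup_{k\to\infty}\frac{k}{i_t(k,q)}.
\]
\end{definition}

By \cite[Theorem 2.6]{BSS}, $i_t(k,q)$ is also the least size of a non-$t$-cohyperplanar set in $\PG(k-1,q)$. Subcodes of $t$-wise intersecting codes are $t$-wise intersecting, so $i_t(k,q)$ is non-decreasing in $k$.

By a \emph{curve} we mean a smooth, projective, geometrically irreducible curve $X$ over $\Fq$. Its genus is $g$ and its function field is $K$. For a divisor $D$, we denote its Riemann--Roch space by $\mL(D)$, and we put $\ell(D)=\dim\mL(D)$.

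\begin{definition}
Let $G=P_1+\dots+P_n$ be a sum of distinct rational points, let $z_i$ be a local parameter at $P_i$, and let $D$ be any divisor. The code $\mC(G,D)$ is the image of the map
\[
\mL(D)\to\Fq^n,\qquad f\mapsto\Big(\big(z_i^{v_{P_i}(D)}f\big)(P_i)\Big)_{1\leq i\leq n}.
\]
\end{definition}

If $\deg D<n$ this map is injective, and hence $\dim\mC(G,D)\geq\deg D+1-g$. The first part of the next lemma is Xing's criterion \cite{Xing}, and the second is a variation on it.

\begin{lemma}\label{lem:criterion}
Let $t\geq2$.
\begin{enumerate}
\item If $\ell(tD-G)=0$, then $\mC(G,D)$ is $t$-wise intersecting.
\item If $\ell(tD-(t-1)G)=0$, then $\mC(G,D)$ does not contain $t$ nonzero codewords with pairwise disjoint supports.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $t$ nonzero codewords, coming from $f_1,\dots,f_t\in\mL(D)$. The product $f_1\cdots f_t$ is nonzero. If at every position at least one of the codewords vanishes, this product lies in $\mL(tD-G)$. If at every position at least $t-1$ of them vanish, it lies in $\mL(tD-(t-1)G)$.
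\end{proof}

The \emph{Ihara constant} $A(q)$ is the upper limit of $|X(\Fq)|/g$ over all curves, as $g\to\infty$. One has $A(q)\leq\sqrt q-1$ by \cite{DV}. If $q$ is a square, equality holds \cite{Ihara}, and it is attained by the explicit tower of Garcia and Stichtenoth \cite{GS}. If $q=p^{2m+1}$ with $m\geq1$, the explicit tower of Bassa, Beelen, Garcia and Stichtenoth \cite{BBGS} has limit at least
\begin{equation}\label{eq:bbgs}
a(q)=2\left(\frac1{p^m-1}+\frac1{p^{m+1}-1}\right)^{-1}.
\end{equation}

A tower only provides a sparse set of dimensions. To reach all large dimensions we use the following standard consequence of Gekeler's work.

\begin{lemma}\label{lem:dense}
Let $q$ be a square and $\varepsilon>0$. For every large enough $n$, there is a curve over $\Fq$ with at least $n$ rational points and genus at most $(1+\varepsilon)n/(\sqrt q-1)$.
\end{lemma}

\begin{proof}
Write $q=q_0^2$. For a monic $\mathfrak n\in\F_{q_0}[T]$ prime to $T-1$, put
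\[
\psi(\mathfrak n)=|\mathfrak n|\prod_{\mathfrak p\mid\mathfrak n}(1+|\mathfrak p|^{-1}),\qquad\text{where }|\mathfrak n|=q_0^{\deg\mathfrak n}.
\]
The reduction modulo $T-1$ of the Drinfeld modular curve $X_0(\mathfrak n)$ has genus at most $1+\psi(\mathfrak n)/(q-1)$, and it has at least $\psi(\mathfrak n)/(q_0+1)$ points over $\Fq$ \cite{Gek1,Gek2}. So it suffices to check that the ratio of consecutive values of $\psi$ tends to $1$.

The series $\sum_{\mathfrak p}\log(1+|\mathfrak p|^{-1})$ diverges and its terms tend to $0$. Hence the numbers $\log\psi(\mathfrak n)$, for $\mathfrak n$ divisible by $T$, are dense modulo $\log q_0$. For such $\mathfrak n$ we also have $\psi(T\mathfrak n)=q_0\psi(\mathfrak n)$, and the claim follows.
\end{proof}

\bigskip

\section{The geometry of Frobenius direct images}\label{sec:geo}

In this section and the next one, $X$ is a curve of genus $g\geq1$ with canonical bundle $\omega$, and $S\subseteq X(\Fq)$ is a set of $N>2g$ points. For a coherent sheaf $\mQ$ we write
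\[
\chi(\mQ)=h^0(\mQ)-h^1(\mQ)=\deg\mQ-(g-1)\rk\mQ.
\]
A \emph{subbundle} of a vector bundle is a subsheaf with torsion-free quotient. It is determined by its generic fibre. For a vector bundle $\mQ$ we put $\mQ^*=\mQ^\vee\otimes\omega$. Thus
\[
h^0(\mQ^*)=h^1(\mQ),\qquad\chi(\mQ^*)=-\chi(\mQ),\qquad\deg\mQ+\deg\mQ^*=(2g-2)\rk\mQ.
\]
For a divisor $B$ we abbreviate $h^1(\mO(B))$ to $h^1(B)$.

Let us explain the idea. If $\ell(B)$ and $h^1(B)$ are both positive, then for most $P\in S$ we have $\ell(B-P)=\ell(B)-1$ and $\ell(B+P)=\ell(B)$. So adding or removing a random point lowers $\ell$ on average. We need the same effect for steps which are multiples of $tP$. We will obtain it for the steps $p^jP$, with a gain so large that rounding $p^j$ to a multiple of $t$ does no harm.

\subsection{Doubly generated bundles}

\begin{definition}
A vector bundle is \emph{generically generated} if its global sections span its generic fibre. We say that $\mQ$ is \emph{doubly generated} if both $\mQ$ and $\mQ^*$ are generically generated. For $P\in S$ we set
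\[
\Delta_P(\mQ)=h^0(\mQ(P))+h^0(\mQ(-P))-2h^0(\mQ).
\]
\end{definition}

\begin{lemma}\label{lem:doubly}
Let $\mQ$ be doubly generated of rank $r$. Then $h^0(\mQ)+h^1(\mQ)\leq2gr$. Moreover $\Delta_P(\mQ)\geq-r$ for all $P\in S$, and
\[
\frac1N\sum_{P\in S}\Delta_P(\mQ)\leq-\Big(1-\frac{2g}N\Big)r.
\]
\end{lemma}

\begin{proof}
Let $b_P(\mQ)=r-h^0(\mQ)+h^0(\mQ(-P))\geq0$. This is the codimension of the image of $H^0(\mQ)$ in the fibre of $\mQ$ at $P$. Choose $r$ generically independent sections. They give an injection $\mO^r\to\mQ$ whose cokernel is a torsion sheaf of degree $\deg\mQ$, with a fibre of dimension at least $b_P(\mQ)$ at $P$. Therefore
\[
h^0(\mQ)\leq r+\deg\mQ\qquad\text{and}\qquad\sum_{P\in S}b_P(\mQ)\leq\deg\mQ.
\]
The same holds for $\mQ^*$. By Riemann--Roch and Serre duality, $h^0(\mQ(P))-h^0(\mQ)=b_P(\mQ^*)$, so that
\[
\Delta_P(\mQ)=b_P(\mQ)+b_P(\mQ^*)-r.
\]
We conclude by adding the inequalities for $\mQ$ and for $\mQ^*$.
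\end{proof}

\subsection{Subbundles of a direct image}

Let $F:X\to X$ be the absolute Frobenius morphism. If $\mQ$ is a vector bundle of rank $r$, then $F_*\mQ$ is a vector bundle of rank $pr$. It has the same $h^0$ and $h^1$ as $\mQ$, because $\Fq$ is perfect. Duality for the finite morphism $F$ gives $(F_*\mQ)^*\cong F_*(\mQ^*)$.

We use the \emph{canonical filtration} (see \cite{JRXY} and \cite[Section 2]{Sun})
\[
F^*F_*\mQ=\mF_0\supset\mF_1\supset\dots\supset\mF_p=0.
\]
For a local parameter $z$, one has locally $\mF_i=(z\otimes1-1\otimes z)^i\mF_0$. Its properties are the following.
\begin{itemize}
\item The natural map $F^*F_*\mQ\to\mQ$ identifies $\mF_0/\mF_1$ with $\mQ$.
\item The canonical connection $\nabla$ of $F^*F_*\mQ$ induces isomorphisms $\mF_i/\mF_{i+1}\to(\mF_{i-1}/\mF_i)\otimes\omega$ for $1\leq i\leq p-1$. In particular $\mF_i/\mF_{i+1}\cong\mQ\otimes\omega^i$.
\end{itemize}
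The next proof adapts the degree computation by which Lange and Pauly \cite{LP} and Sun \cite{Sun} show that Frobenius direct images are stable.

\begin{lemma}\label{lem:frobenius}
Let $\mQ$ be generically generated, and suppose that all its nonzero quotient bundles have degree at least $\gamma$. If $\mW\subsetneq F_*\mQ$ is a subbundle containing all global sections, then
\[
\chi(F_*\mQ/\mW)\geq\gamma/p.
\]
\end{lemma}

\begin{proof}
Let $\mA_i$ be the image of $F^*\mW\cap\mF_i$ in $\mF_i/\mF_{i+1}\cong\mQ\otimes\omega^i$. Write the cokernel as $\mN_i\otimes\omega^i$, where $\mN_i$ is a coherent quotient of $\mQ$, and let $n_i=\rk\mN_i$. Since $\mQ$ is generically generated, $\deg\mN_i\geq0$.

The subsheaf $F^*\mW$ is stable under $\nabla$, so $\mA_i$ injects into $\mA_{i-1}\otimes\omega$. Also, $\mA_0$ contains all global sections of $\mQ$. Hence
\[
0=n_0\leq n_1\leq\dots\leq n_{p-1}.
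\]
Let $\mG=F_*\mQ/\mW$. The bundle $F^*\mG$ has degree $p\deg\mG$, and it has a filtration with graded pieces $\mN_i\otimes\omega^i$. Thus $\sum_in_i=\rk\mG>0$, which gives $n_{p-1}>0$ and $\deg\mN_{p-1}\geq\gamma$. Moreover
\[
p\,\chi(\mG)=\sum_{i=0}^{p-1}\deg\mN_i+(g-1)\sum_{i=1}^{p-1}(2i-p)n_i.
\]
The last sum equals $\sum_{p/2<i<p}(2i-p)(n_i-n_{p-i})$, which is nonnegative. The statement follows.
\end{proof}

\subsection{The flag of a divisor}

Let $B$ be a divisor, and view $\mO(B)$ as a subsheaf of the constant sheaf $K$. The subbundles of $F_*^j\mO(B)$ are the sheaves $\mO(B)\cap W$, where $W$ is a $K^{p^j}$-subspace of $K$. So two such subspaces $V\subseteq W$ define a vector bundle
\begin{equation}\label{eq:subquotient}
(\mO(B)\cap W)/(\mO(B)\cap V),
\end{equation}
whose rank is the dimension of $W/V$ over $K^{p^j}$. Three observations will be used.
\begin{itemize}
\item Regarding $V$ and $W$ as $K^{p^{j+1}}$-spaces replaces \eqref{eq:subquotient} by its direct image under $F$.
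\item Increasing $B$ enlarges \eqref{eq:subquotient} without changing its generic fibre.
\item Replacing $B$ by $B\pm p^jP$ twists \eqref{eq:subquotient} by $\mO(\pm P)$, since $z^{p^j}\in K^{p^j}$ for a local parameter $z$ at $P$.
\end{itemize}

\begin{definition}
The \emph{flag} of $B$ is the sequence of $K^{p^j}$-subspaces $V_j\subseteq W_j$ of $K$, for $j\geq0$, constructed as follows. Start from $V_0=0$ and $W_0=K$. Given $V_j$ and $W_j$, let $\mQ_j$ be the associated bundle \eqref{eq:subquotient}, and let
\begin{itemize}
\item $\mW_{j+1}$ be the smallest subbundle of $F_*\mQ_j$ containing all its global sections;
\item $\mV_{j+1}\subseteq\mW_{j+1}$ be the intersection of the kernels of all homomorphisms $\mW_{j+1}\to\omega$.
\end{itemize}
Then $V_{j+1}$ and $W_{j+1}$ are defined by requiring $V_{j+1}/V_j$ and $W_{j+1}/V_j$ to be the generic fibres of $\mV_{j+1}$ and $\mW_{j+1}$. We call $\mQ_j$ the \emph{$j$-th core} of $B$.
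\end{definition}

Thus $\mQ_0=\mO(B)$ and $\mQ_{j+1}=\mW_{j+1}/\mV_{j+1}$. A core may be zero.

\begin{lemma}\label{lem:core}
For every $j\geq0$, the core $\mQ_{j+1}$ is doubly generated, and
\begin{align}
h^0(\mQ_{j+1})&=h^0(\mQ_j)-\chi(\mV_{j+1}),\label{eq:h0}\\
h^1(\mQ_{j+1})&=h^1(\mQ_j)+\chi(F_*\mQ_j/\mW_{j+1}),\label{eq:h1}\\
\ell(B)&=h^0(\mQ_j)+\chi(\mO(B)\cap V_j).\label{eq:ell}
\end{align}
\end{lemma}

\begin{proof}
The bundle $\mW_{j+1}$ is generically generated, and so is its quotient $\mQ_{j+1}$. By the definition of $\mV_{j+1}$, we have $H^0(\mQ_{j+1}^*)={\rm Hom}(\mW_{j+1},\omega)$, and these homomorphisms have no common kernel on $\mQ_{j+1}$. Hence $\mQ_{j+1}^*$ is generically generated and $h^1(\mQ_{j+1})=h^1(\mW_{j+1})$. By construction we also have $h^0(\mW_{j+1})=h^0(\mQ_j)$.

Equations \eqref{eq:h0} and \eqref{eq:h1} now follow from the additivity of $\chi$. Since
\[
\mV_{j+1}=(\mO(B)\cap V_{j+1})/(\mO(B)\cap V_j),
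\]
we obtain \eqref{eq:ell} from \eqref{eq:h0} by induction.
\end{proof}

The last lemma of the section shows that the flag can only change a bounded number of times along an increasing chain of divisors. Fix $e\geq1$ and put $M=(p^e+1)^{2e}$. Let $\pi(B)\in\{0,\dots,M-1\}$ be the integer whose digits in base $p^e+1$, starting from the most significant one, are
\[
\dim W_1,\ \dim V_1,\ \dots,\ \dim W_e,\ \dim V_e,
\]
where the dimensions of $W_j$ and $V_j$ are taken over $K^{p^j}$.

\begin{lemma}\label{lem:monotone}
If $B\leq B'$, then $\pi(B)\leq\pi(B')$. If moreover $\pi(B)=\pi(B')$, then the flags of $B$ and $B'$ agree up to level $e$.
\end{lemma}

\begin{proof}
We use primes for the objects attached to $B'$. Suppose that the flags agree up to level $j$. Then $\mQ_j\subseteq\mQ_j'$, so $W_{j+1}\subseteq W'_{j+1}$. If these two spaces are equal, then $\mW_{j+1}\subseteq\mW'_{j+1}$ have the same generic fibre. Every homomorphism $\mW'_{j+1}\to\omega$ restricts to $\mW_{j+1}$, and therefore $V_{j+1}\subseteq V'_{j+1}$. So at the first place where the flags differ, the space attached to $B'$ has the larger dimension.
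\end{proof}

\bigskip

\section{On divisors without sections}\label{sec:divisors}

We can now state our main result.

\begin{theorem}\label{thm:divisor}
For every prime power $q$, every integer $t\geq1$ and every $\eta>0$, there is a positive integer $C=C(q,t,\eta)$ with the following property. Let $X$ be a curve over $\Fq$ of genus $g\geq1$, and let $S\subseteq X(\Fq)$ satisfy $|S|\geq(2+\eta)g$. Then, for every divisor $G$, there is a divisor $D$ supported on $S$ such that
\[
\ell(tD-G)=0\qquad\text{and}\qquad g-C\leq\deg(tD-G)\leq g-1.
\]
For fixed $q$, $t$ and $\eta$, such a divisor is found by a deterministic algorithm which computes the dimensions of $|S|^{O(1)}$ Riemann--Roch spaces.
\end{theorem}

The degree is optimal up to the constant $C$, because every divisor of degree at least $g$ has a nonzero section.

We first fix some parameters, which depend only on $q$, $t$ and $\eta$. Put
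\[
\kappa=\frac{\eta}{2+\eta},\qquad\rho=\frac{t+1}{\kappa},\qquad u=\lceil2\rho\,p(q+1)\rceil.
\]
Choose a positive integer $v$ with $2^v\geq2\rho uv$, and let $e=2uv$. This is the value of $e$ used to define $\pi$ and $M$. For $1\leq j\leq e$, let $s_j$ be the least multiple of $t$ which is at least $p^j$. Finally, put $s=s_e$ and $c=2(s+1)e$.

As before, $N=|S|$. Note that $1-2g/N\geq\kappa$.

\subsection{The rank of the cores}

\begin{definition}
Given a divisor $B$, a point $P\in S$ is \emph{stable} if $\pi(B-sP)=\pi(B+sP)$.
\end{definition}

Let $P$ be stable and $0\leq j\leq e$. By Lemma \ref{lem:monotone}, the divisors $B\pm p^jP$ have the same flag as $B$ up to level $e$. Consequently,
\begin{equation}\label{eq:twist}
\text{the $j$-th core of $B\pm p^jP$ is $\mQ_j(\pm P)$.}
\end{equation}

\begin{proposition}\label{pro:rank}
Suppose that $\ell(B)\geq2$, that $h^1(B)\geq2$, and that more than half of the points of $S$ are stable. Then the ranks $r_j=\rk\mQ_j$ satisfy
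\[
r_1+\dots+r_e\geq\rho e.
\]
\end{proposition}

\begin{proof}
Let $0\leq j\leq e$ and let $P$ be stable. The bundles $\mQ_j$, $\mQ_j^*$, $\mQ_j(-P)$ and $\mQ_j^*(-P)=\mQ_j(P)^*$ are all generically generated. For $j\geq1$ this follows from \eqref{eq:twist} and Lemma \ref{lem:core}. For $j=0$ it follows from the assumptions on $\ell(B)$ and $h^1(B)$.

We claim that every nonzero quotient bundle $\mN$ of $\mQ_j$ or of $\mQ_j^*$ has degree at least
\[
\gamma=\frac{N}{q+1}.
\]
Indeed, for each stable $P$ the bundle $\mN(-P)$ is generically generated, so $\det\mN$ has a nonzero section vanishing at $P$. If $h^0(\det\mN)=1$, a single section vanishes at all the stable points, and $\deg\mN>N/2\geq\gamma$. If $h^0(\det\mN)\geq2$, there is a nonconstant map $X\to\mathbb P^1$ over $\Fq$ of degree at most $\deg\mN$. Counting rational points gives $N\leq(q+1)\deg\mN$. This proves the claim.

Now let $j<e$. By Lemma \ref{lem:frobenius}, we have $\chi(F_*\mQ_j/\mW_{j+1})\geq\gamma/p$ unless $\mW_{j+1}=F_*\mQ_j$. Next, consider the annihilator of $\mV_{j+1}$ in $(F_*\mQ_j)^*\cong F_*(\mQ_j^*)$. It contains all global sections, because every homomorphism $F_*\mQ_j\to\omega$ restricts to $\mW_{j+1}$ and so vanishes on $\mV_{j+1}$. The quotient by this annihilator is $\mV_{j+1}^*$. Applying Lemma \ref{lem:frobenius} to $\mQ_j^*$, we get $-\chi(\mV_{j+1})\geq\gamma/p$ unless $\mV_{j+1}=0$.

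Put $m_j=h^0(\mQ_j)+h^1(\mQ_j)$. By \eqref{eq:h0} and \eqref{eq:h1}, the step from $j$ to $j+1$ is of one of two kinds.
\begin{itemize}
\item It is \emph{neutral}, meaning that $\mQ_{j+1}=F_*\mQ_j$. Then $m_{j+1}=m_j$ and $r_{j+1}=pr_j$.
\item It is not neutral, and $m_{j+1}\geq m_j+\gamma/p$.
\end{itemize}
In particular $m_j\geq m_0>0$, so $r_j\geq1$ for all $j\leq e$.

Cut the first $e/2=uv$ steps into $u$ blocks of $v$ consecutive steps. If some block consists of neutral steps only, the rank at the end of this block is at least $2^v\geq\rho e$, and we are done. Otherwise, at least $u$ of the first $e/2$ steps are not neutral. Then, for $e/2\leq j\leq e$, Lemma \ref{lem:doubly} gives
\[
r_j\geq\frac{m_j}{2g}\geq\frac{u\gamma}{2gp}\geq\frac{u}{p(q+1)}\geq2\rho,
\]
and the conclusion follows again.
\end{proof}

\subsection{A random walk on divisors}

Let $Z$ be the random effective divisor $s_JP$, where $J$ is uniform in $\{1,\dots,e\}$ and $P$ is uniform in $S$, independently. Note that $Z$ is $t$ times a divisor supported on $S$, and that $\deg Z\leq s$.

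\begin{proposition}\label{pro:drift}
If $\ell(B)\geq2$ and $h^1(B)\geq2$, then
\[
\E\big[\ell(B+Z)+\ell(B-Z)-2\ell(B)\big]\leq-1+c\,\E\big[\pi(B+Z)-\pi(B-Z)\big].
\]
\end{proposition}

\begin{proof}
Write $\delta(j,P)=\ell(B+s_jP)+\ell(B-s_jP)-2\ell(B)$. We always have $\delta(j,P)\leq s$.

Let $\theta$ be the proportion of points of $S$ which are not stable. The integer $\pi(B+Z)-\pi(B-Z)$ is nonnegative by Lemma \ref{lem:monotone}, and it is positive when $J=e$ and $P$ is not stable. So its expectation is at least $\theta/e$, and it suffices to prove that
\begin{equation}\label{eq:theta}
\E[\delta(J,P)]\leq-1+2(s+1)\theta.
\end{equation}
This is clear if $\theta\geq1/2$. Assume from now on that $\theta<1/2$.

Let $P$ be stable. We apply \eqref{eq:ell} to $B\pm p^jP$ and use \eqref{eq:twist}. Twisting the bundle $\mO(B)\cap V_j$ by $\mO(\pm P)$ changes its Euler characteristic by $\pm\dim V_j$, so
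\[
\ell(B\pm p^jP)=h^0(\mQ_j(\pm P))+\chi(\mO(B)\cap V_j)\pm\dim V_j.
\]
It follows that
\[
\ell(B+p^jP)+\ell(B-p^jP)-2\ell(B)=\Delta_P(\mQ_j).
\]
Since $0\leq s_j-p^j<t$, we get $\delta(j,P)\leq\Delta_P(\mQ_j)+t$.

If $P$ is not stable, then $\delta(j,P)\leq s\leq\Delta_P(\mQ_j)+2s$, because $\Delta_P(\mQ_j)\geq-r_j\geq-p^j\geq-s$.

We now average over $P$ and $j$. Lemma \ref{lem:doubly} and Proposition \ref{pro:rank} give
\[
\E[\delta(J,P)]\leq-\frac{\kappa}{e}\sum_{j=1}^er_j+t+2s\theta\leq-\kappa\rho+t+2s\theta=-1+2s\theta,
\]
which implies \eqref{eq:theta}.
\end{proof}

The term involving $\pi$ may be large at a given divisor. However, $\pi$ is monotone and bounded, so this term is small on average along a long walk. Fix an integer $T>4(cM+s)^2$ and a point $P_0\in S$.

\begin{proposition}\label{pro:descent}
Suppose that $\deg B\leq g-1$ and $\ell(B)\geq sT+2$. Then there is a divisor of the form
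\[
Y=\pm s_{j_1}P_1\pm\dots\pm s_{j_T}P_T,\qquad1\leq j_i\leq e,\quad P_i\in S,
\]
such that $B'=B+Y-(\deg Y)P_0$ satisfies $\ell(B')<\ell(B)$.
\end{proposition}

\begin{proof}
Let $Z_1,Z_2,\dots$ and $Z_1',Z_2',\dots$ be independent copies of $Z$, and set
\[
B_{a,b}=B+Z_1+\dots+Z_a-Z_1'-\dots-Z_b',\qquad
\lambda(a,b)=\E[\ell(B_{a,b})],\qquad\mu(a,b)=\E[\pi(B_{a,b})].
\]
By Riemann--Roch, $h^1(B)\geq\ell(B)\geq sT+2$. Hence, if $a+b\leq T$, both $\ell(B_{a,b})$ and $h^1(B_{a,b})$ are at least $2$. Proposition \ref{pro:drift} then yields
\begin{equation}\label{eq:grid}
\lambda(a+1,b)+\lambda(a,b+1)-2\lambda(a,b)\leq-1+c\big(\mu(a+1,b)-\mu(a,b+1)\big).
\end{equation}
The differences $\mu(a+1,b)-\mu(a,b+1)$ are nonnegative. Their sum over the pairs with $a+b=n$ telescopes to $\mu(n+1,0)-\mu(0,n+1)\leq M$.

Define
\[
\Lambda_n=2^{-n}\sum_{a=0}^n\binom na\lambda(a,n-a).
\]
Multiply \eqref{eq:grid} by $2^{-n-1}\binom na$ and sum over $a+b=n$. Using Pascal's rule and the bound $2^{-n}\binom na\leq1/\sqrt{n+1}$, we obtain
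\[
\Lambda_{n+1}-\Lambda_n\leq-\frac12+\frac{cM}{2\sqrt{n+1}}\qquad(0\leq n<T).
\]
Therefore $\Lambda_T\leq\ell(B)-T/2+cM\sqrt T$.

Now $\Lambda_T=\E[\ell(B+Y)]$, where $Y=\pm Z_1\pm\dots\pm Z_T$ and the signs are uniform and independent of each other and of the $Z_i$. We have $\E[(\deg Y)^2]\leq s^2T$, and $\ell(B')\leq\ell(B+Y)+|\deg Y|$. Hence
\[
\E[\ell(B')]\leq\ell(B)-\frac T2+(cM+s)\sqrt T<\ell(B),
\]
by the choice of $T$. Some value of $Y$ therefore has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:divisor}]
Start with a multiple $D$ of $P_0$ such that $B=tD-G$ satisfies $g-t\leq\deg B\leq g-1$. Then $\ell(B)\leq g$.

As long as $\ell(B)\geq sT+2$, search through the at most $(2eN)^T$ divisors $Y$ of Proposition \ref{pro:descent}, and replace $B$ by a divisor $B'$ with $\ell(B')<\ell(B)$. The difference $B'-B$ has degree $0$, and it is $t$ times a divisor supported on $S$. So $B$ keeps its degree and remains of the form $tD-G$. After at most $g$ rounds we have $\ell(B)\leq sT+1$.

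If $\ell(B)>0$, a nonzero section of $\mO(B)$ has at most $g-1<N$ zeros. So there is $P\in S$ with $\ell(B-P)<\ell(B)$, and we replace $B$ by $B-tP$. After at most $sT+1$ such steps we reach $\ell(B)=0$. The theorem holds with $C=t(sT+2)$.
\end{proof}

\begin{remark}
The flags only appear in the analysis. The algorithm is a plain local search which minimizes $\ell(tD-G)$. We have not tried to optimize $C$ or the exponent $T$, and both are very large.
\end{remark}

\begin{remark}\label{rmk:sharp}
In Theorem \ref{thm:divisor}, the constant $2$ in the hypothesis $|S|\geq(2+\eta)g$ cannot be replaced by a smaller absolute constant. Let $q$ be a large odd square, and let $X_0$ be a curve of genus $g_0$ with $N_0\sim(\sqrt q-1)g_0$ rational points. Let $\Sigma$ be the sum of these points and let $P_0$ be one of them.

By Riemann--Roch there is a function $f$ with divisor $\Sigma+E-2mP_0$, where $E\geq0$ and $\deg E\leq g_0+1$. The double cover $X\to X_0$ defined by $\sqrt f$ has genus $g\leq2g_0+(N_0+g_0)/2$. Its rational ramification points form a set $S$ with $|S|\geq N_0-g_0-1$. So $|S|/g$ is arbitrarily close to $2$ when $q$ and $g_0$ are large.

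If $D$ is supported on $S$, then $2D$ is the pullback of a divisor of degree $\deg D$ on $X_0$. Hence $\ell(2D)=0$ forces $\deg(2D)\leq2g_0-2<g-|S|/2$, and the loss is linear in $g$.
\end{remark}

\bigskip

\section{Small explicit constructions for large dimensions}\label{sec:constructions}

We first translate Theorem \ref{thm:divisor} into a statement about a single curve.

\begin{proposition}\label{pro:code}
Let $t\geq2$, $\eta>0$ and $C=C(q,t,\eta)$. Let $X$ be a curve over $\Fq$ of genus $g\geq1$ with $|X(\Fq)|\geq(2+\eta)g$. If $k\geq1$ and
\[
n=tk+(t-1)g+C\leq|X(\Fq)|,
\]
then $i_t(k,q)\leq n$.
\end{proposition}

\begin{proof}
Let $G$ be a sum of $n$ distinct rational points, and let $D$ be given by Theorem \ref{thm:divisor} with $S=X(\Fq)$. The code $\mC(G,D)$ is $t$-wise intersecting by Lemma \ref{lem:criterion}. We have $t\deg D\leq n+g-1<2n$, so $\deg D<n$. Its dimension is therefore at least
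\[
\deg D+1-g\geq\frac{n+g-C}{t}+1-g=k+1.\qedhere
\]
\end{proof}

Consider a sequence of curves with $g\to\infty$ and $\liminf|X(\Fq)|/g\geq A$, where $A>\max\{2,t-1\}$. Taking $k$ as large as possible in Proposition \ref{pro:code}, we obtain a sequence of $t$-wise intersecting codes with $k\to\infty$ and
\begin{equation}\label{eq:ratio}
\limsup\frac nk\leq\frac{tA}{A-t+1}.
\end{equation}
This settles the conjecture of \cite{R}.

\begin{theorem}\label{thm:conj}
For every prime power $q$ and every $t\geq2$,
\[
R_q(t)\geq\frac1t-\frac{t-1}{tA(q)}.
\]
\end{theorem}

\begin{proof}
There is nothing to prove if $A(q)\leq t-1$. If $A(q)>\max\{2,t-1\}$, we apply \eqref{eq:ratio} with $A=A(q)$.

The only remaining case is $t=2$ with $1<A(q)\leq2$. Then the right-hand side is at most $1/4$, and $q\geq5$ by the Drinfeld--Vl\u{a}du\c{t} bound. The probabilistic bound \cite[Theorem 3.12]{BSS} states that
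\[
R_q(2)\geq\frac12\log_q\frac{q^2}{2q-1}.
\]
This is at least $1/4$, because $q^{3/2}\geq2q-1$ for $q\geq3$.
\end{proof}

As in \cite{R,BSS}, we call a family of codes \emph{explicit} if it is obtained from an explicit tower by a deterministic polynomial-time procedure, the Riemann--Roch spaces being computed by standard algorithms (see \cite{Hess}). The following result extends \cite[Theorem 4.6]{BSS}.

\begin{theorem}\label{thm:explicit}
Let $t\geq2$. The following bounds hold, and in each case the bound is achieved, for infinitely many dimensions $k$, by an explicit family of non-$t$-cohyperplanar sets.
\begin{itemize}
\item If $q$ is a square and $\sqrt q>\max\{3,t\}$, then
\[
\limsup_{k\to\infty}\frac{i_t(k,q)}{k}\leq t+\frac{t(t-1)}{\sqrt q-t}.
\]
\item If $q=p^{2m+1}\geq27$ with $m\geq1$, and if the number $a(q)$ in \eqref{eq:bbgs} exceeds $t-1$, then
\[
\liminf_{k\to\infty}\frac{i_t(k,q)}{k}\leq t+\frac{t(t-1)}{a(q)-t+1}.
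\]
\item If $q>\max\{3,t\}$ is any prime power, for instance a prime, then
\[
\limsup_{k\to\infty}\frac{i_t(k,q)}{k}\leq\frac{t(t+1)(q-1)}{2(q-t)}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
For the explicit families in the first two cases, apply \eqref{eq:ratio} to the towers of \cite{GS} and \cite{BBGS}. Note that $a(q)\geq a(27)=16/5>2$ in the second case.

To obtain the upper limit in the first case, put $A=\sqrt q-1$, and fix $\varepsilon>0$ such that $A'=A/(1+\varepsilon)$ exceeds $\max\{2,t-1\}$. Take $\eta=A'-2$. For large $k$, apply Lemma \ref{lem:dense} with the integer
\[
n_0=\left\lceil\frac{(tk+C)A'}{A'-t+1}\right\rceil.
\]
We get a curve with at least $n_0$ rational points and $g\leq n_0/A'$, so that $tk+(t-1)g+C\leq n_0$. Proposition \ref{pro:code} gives $i_t(k,q)\leq n_0$. It remains to let $\varepsilon$ tend to $0$.

For the third case, take $t+1$ distinct points of $\PG(1,q)$. They define a $[t+1,2]_q$ code in which every nonzero codeword has at most one zero, so this code is $t$-wise intersecting. Use it as the inner code in a concatenation with a $t$-wise intersecting code over $\F_{q^2}$. Any $t$ nonzero outer codewords are all nonzero at some position, and the corresponding inner codewords have a common position in their supports. Hence $i_t(2k,q)\leq(t+1)\,i_t(k,q^2)$, and we conclude by the first case applied to $q^2$.
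\end{proof}

For $t=2$ we obtain the three formulas of \cite[Theorem 4.6]{BSS}. The first two are now also valid for $q=16$ and $q=27$, which were among the exceptional values treated there by concatenation. For non-square $q$, we claim the second bound only along the dimensions supplied by the tower.

Table \ref{table1} gives some examples, rounded upwards. For $t=2$, the earlier value is the explicit bound of \cite[Table 3]{BSS}. For $t\geq3$, it is Xing's non-constructive bound
\[
\frac{tA}{A-t+1-2\log_qt},\qquad A=\sqrt q-1.
\]
The last column is $-t/\log_q(1-(1-1/q)^t)$. This is the value of $n/k$ beyond which a random code is expected to contain no $t$ independent codewords whose supports have empty intersection.

\begin{table}[ht!]
\centering
\caption{Asymptotic size per dimension of non-$t$-cohyperplanar sets}
\label{table1}
\begin{tabular}{cc|ccc}
$t$ & $q$ & Theorem \ref{thm:explicit} & Earlier AG bound & Random codes\\ \hline
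2 & 16 & 3 & 3.215 & 2.627\\
2 & 27 & 2.910 & 3.120 & 2.515\\
3 & 121 & 3.750 & 3.978 & 3.883\\
4 & 289 & 4.924 & 5.116 & 5.290\\
5 & 361 & 6.429 & 6.690 & 6.872
\end{tabular}
\end{table}

\begin{remark}
In the first two rows, the gain concerns explicit constructions, since random codes remain shorter. In the other rows, our codes are shorter than both earlier values. For $t=3$ and $q=121$ they are shorter than random codes, which Xing's bound does not achieve.
\end{remark}

\begin{remark}
Theorem \ref{thm:conj} is the limit of what Xing's criterion can give. Indeed, $\ell(tD-G)=0$ forces $t\deg D\leq n+g-1$, so that the designed dimension $\deg D+1-g$ is at most $(n-(t-1)g)/t+1$. We do not determine $R_q(t)$ itself. In particular, for large square $q$, the gap between the lower bound $2+1/(q-1)$ of \cite[Theorem 3.9]{BSS} and the upper bound $2+2/(\sqrt q-2)$ on $i_2(k,q)/k$ is not reduced here. Also, in the case $t=2$ and $A(q)\leq2$, our proof of Theorem \ref{thm:conj} is not constructive.
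\end{remark}

\bigskip

\section{On the $j$-wise weighted Davenport constants}\label{sec:additive}

Let $q=p^h$, and identify the elementary abelian group $E_{p^{hr}}$ with $\Fq^r$. We follow the notation of \cite[Section 5]{BSS}.

\begin{definition}
A \emph{weighted zero-sum subsequence} of $x_1,\dots,x_n\in\Fq^r$ is given by a nonempty set $I\subseteq\{1,\dots,n\}$ such that $\sum_{i\in I}c_ix_i=0$ for some $c_i\in\Fq^*$. The \emph{$j$-wise weighted Davenport constant} $\D_j^h(E_{p^{hr}})$ is the least $n$ such that every sequence of length $n$ has $j$ weighted zero-sum subsequences with pairwise disjoint index sets.
\end{definition}

If the $x_i$ are the columns of a parity-check matrix of a code, the sets $I$ above are exactly the supports of its nonzero codewords. This link with coding theory was used in \cite{PS,MOSS} for $h=1$, and in \cite{BSS} for $j=2$ and any $h$. Combining it with Theorem \ref{thm:divisor} gives a bound for every $j$.

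\begin{theorem}\label{thm:davenport}
Let $q=p^h$ and $j\geq2$. If $A(q)>2$, then
\[
\limsup_{r\to\infty}\frac{\D_j^h(E_{p^{hr}})}{r}\geq\frac{jA(q)}{A(q)+j-1}.
\]
If $q\geq16$ is a square, then
\[
\liminf_{r\to\infty}\frac{\D_j^h(E_{p^{hr}})}{r}\geq\frac{j(\sqrt q-1)}{\sqrt q+j-2}.
\]
\end{theorem}

\begin{proof}
Let $X$ be a curve of genus $g\geq1$, and let $G$ be a sum of $n\geq(2+\eta)g$ distinct rational points. Apply Theorem \ref{thm:divisor} with $t=j$ to the divisor $(j-1)G$. We obtain $D$ with $\ell(jD-(j-1)G)=0$ and
\[
(j-1)n+g-C\leq j\deg D\leq(j-1)n+g-1<jn.
\]
So $\deg D<n$, and the codimension of $\mC(G,D)$ is at most
\[
n-\deg D+g\leq\frac{n+(j-1)g+C}{j}.
\]
By Lemma \ref{lem:criterion}, this code has no $j$ nonzero codewords with pairwise disjoint supports. The columns of a parity-check matrix then show that
\begin{equation}\label{eq:dav}
\D_j^h(E_{p^{hr}})>n\qquad\text{whenever}\qquad jr\geq n+(j-1)g+C.
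\end{equation}
The first statement follows by letting $n/g$ tend to $A(q)$.

For the second, fix $\varepsilon>0$ such that $A'=(\sqrt q-1)/(1+\varepsilon)$ exceeds $2$, and take $\eta=A'-2$. For large $r$, let
\[
n=\left\lfloor\frac{(jr-C)A'}{A'+j-1}\right\rfloor.
\]
Lemma \ref{lem:dense} provides a curve with at least $n$ rational points and $g\leq n/A'$, so \eqref{eq:dav} applies. We conclude by letting $\varepsilon$ tend to $0$.
\end{proof}

\begin{remark}
For $j=2$, the second bound is the value $2-2/\sqrt q$ of \cite[Theorem 5.18]{BSS}. For general $j$, one could instead ask for minimum distance larger than $n/j$, which only leads to $jA(q)/(A(q)+j)$. Unlike in Section \ref{sec:constructions}, no relation between $j$ and $A(q)$ is needed. This is possible because the hypothesis of Theorem \ref{thm:divisor} does not depend on $t$.
\end{remark}

\bigskip

\end{document}
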